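# The quotients of higher hereditary algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every d we determine which finite-dimensional algebras are quotients of d-hereditary algebras. For d ≥ 3 the only obstruction is the group NK₁. In characteristic zero it vanishes exactly when every radical element is a sum of commutators, so we obtain a converse to a theorem of Lenzing. Every basic algebra of finite global dimension has the form A/AeA with A 3-representation infinite, and also with A 4-representation finite.

## 1. Introduction

The field k is algebraically closed. Algebras are finite-dimensional over k, except for path algebras, polynomial rings and dg algebras. Modules are finite-dimensional right modules, and D = Hom_k(−,k). An algebra is *directed* if its quiver has no oriented cycle. An *idempotent quotient* of A is an algebra A/AeA with e idempotent.

Let gl.dim A ≤ d, let ν be the Serre functor of Dᵇ(mod A), and put ν_d = ν[−d].

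- A is *d-representation infinite* (d-RI) if ν_d^{−i}A is a module for all i ≥ 0.
- A is *d-representation finite* (d-RF) if it has a d-cluster tilting module. Equivalently, DA ∈ add{ν_d^i A : i ∈ ℤ} [IO, Theorem 3.1].

These are the two kinds of *d-hereditary* algebras [HIO]. Haugland and Sandøy [HS] showed that A is d-RI, respectively d-RF, exactly when its trivial extension is (d+1)-Koszul, respectively minimally almost (d+1)-Koszul, with respect to A.

For d = 1 these are the path algebras of acyclic quivers, and the representation-finite ones are of Dynkin type. A basic problem is to find which restrictions on quivers and relations survive for d ≥ 2.

### Previous results

There are classification results for special families, such as monomial algebras [ST] and algebras of type Ã [DG]. Herschend, Iyama and Oppermann asked whether d-hereditary algebras are always directed [HIO, 5.9]. Tomonaga [T] answered this negatively with a 2-RI example and a 2-RF example. Chan, Iyama and Marczinzik [CIM] showed that a twisted fractionally Calabi–Yau algebra of finite global dimension has a d-RF replicated algebra, for some d depending on the algebra. It is therefore an idempotent quotient of a d-RF algebra.

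Two general restrictions are classical. Lenzing [L] proved that rad A ⊆ [A,A] if gl.dim A < ∞, where [A,A] is the span of the commutators. Dlab and Ringel [DR, Theorem 2] proved that algebras of global dimension at most 2 are quasi-hereditary.

### New results

We show that, at the level of quotient algebras, these are essentially the only restrictions. Write NK₁(B) for the kernel of the map K₁(B[t]) → K₁(B) given by t ↦ 0.

**Theorem A.** *For a basic algebra B the following are equivalent.*

1. *B is a quotient of an algebra of finite global dimension.*
2. *NK₁(B) = 0.*
3. *For every d ≥ 3, B is an idempotent quotient of a d-RI algebra.*
4. *For every d ≥ 4, B is an idempotent quotient of a d-RF algebra.*

*If char k = 0, they are also equivalent to*

5. *rad B ⊆ [B,B].*

**Theorem B.** *For a basic algebra B the following are equivalent.*

1. *B is a quotient of a quasi-hereditary algebra.*
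2. *B has a complete set of orthogonal primitive idempotents e₁,…,e_n such that*

   e_i(rad B)e_i ⊆ B(e_{i+1}+⋯+e_n)B for all i.  (H)

3. *B is an idempotent quotient of a 2-RI algebra.*

Thus the quotients of d-hereditary algebras are the directed algebras for d = 1, those satisfying (H) for d = 2, and those with NK₁ = 0 for every d ≥ 3.

The bound 3 in Theorem A(3) is sharp. Take arrows a₁,a₂: 1 → 2 and b: 2 → 1 with relations a₁b = 0 = ba₂, writing paths from left to right. This algebra has global dimension 3. It has a nonzero cycle at both vertices, so it fails (H).

**Corollary C.** *Fix d ≥ 4.*

1. *Every basic algebra of finite global dimension is an idempotent quotient of a d-RF algebra, and of an algebra of global dimension 3.*
2. *A finite quiver is a full subquiver of the quiver of a d-RF algebra if and only if it has no loops.*
3. *Every basic algebra is isomorphic to f(A/AeA)f for a d-RF algebra A and idempotents e, f.*

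By [HS, Corollaries 2 and 4], these results also describe the quotients of the degree-zero parts of the corresponding higher Koszul and almost Koszul symmetric algebras. We do not know whether Theorem A(4) holds for d = 3. For 2-RF algebras we obtain only the necessary condition (H).

### Method

Section 3 shows that τ-tilting reductions [J] can be carried out inside a d-hereditary algebra by tilting. The argument is a torsion-class variant of Tomonaga's mutation theorems [T]. Section 4 shows that every algebra with NK₁ = 0 is a reduction of a directed algebra. It uses the link between NK₁ and strong shift equivalence studied by Boyle and Schmieding [BS]. Sections 5 and 6 realize all directed algebras. They use leading words in the manner of Anick [An], and von Staudt's constructions from projective geometry.

## 2. Reductions

A *module category* is a k-linear category 𝒞 equivalent to the category of modules over an algebra. Each exact functor F: 𝒞 → mod k is represented by a projective object P_F, and Nat(F,G) = G(P_F).

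Call a natural transformation ζ: F → G between exact functors *rigid* if

Nat(F,G) = ζ∘End(F) + End(G)∘ζ.

Let 𝒞[ζ] be the full subcategory of objects on which ζ is bijective. We say that it arises by *inverting* ζ.

Rigidity says that the corresponding complex P_G → P_F is presilting, and 𝒞[ζ] is its τ-perpendicular category. This subcategory is closed under kernels, cokernels and extensions, and it is again a module category ([J]; [DIRRT, Theorem 4.12]). A *reduction* of 𝒞 is a subcategory obtained by finitely many successive inversions of rigid transformations.

**Lemma 2.1.**

(a) *Serre subcategories are reductions.*

(b) *If P is projective or injective and End(P) = k, then add P is a reduction.*

(c) *Let ρ: 𝒞 → 𝒞′ be an exact functor of module categories with a fully faithful left adjoint. If 𝒲 is a reduction of 𝒞′, then ρ⁻¹(𝒲) is a reduction of 𝒞.*

Part (c) applies to the restriction mod Λ → mod eΛe to a set of vertices.

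*Proof.* (a) Invert F → 0 for a suitable F.

(b) Let P be projective and let G be a faithful exact functor. Consider the evaluation ζ: G(P)⊗Hom(P,−) → G. Every transformation with the same source and target factors through ζ, so ζ is rigid. It is bijective exactly on add P. The injective case is dual.

(c) Let σ be the left adjoint. Then Fρ is represented by σP_F, so Nat(Fρ,Gρ) = Nat(F,G). Hence ζρ is rigid if ζ is, and 𝒞[ζρ] = ρ⁻¹(𝒞′[ζ]). The adjunction restricts to these subcategories, so we can iterate. ∎

**Lemma 2.2.** *Let C = Λ/I. Consider the category of triples (Y,V,θ), where Y ∈ mod Λ, V ∈ mod k, and θ: Y → V⊗DC is Λ-linear. It has a reduction equivalent to mod C.*

*Proof.* Giving θ is the same as giving a linear map Y/YI → V. So this is the module category of a triangular matrix algebra with diagonal entries Λ and k.

Let ζ be the composite Y → Y/YI → V. The functor Y is represented by the triple with Y = Λ, V = C and the identity map. Hence Nat(Y,V) = C = ζ∘End(Y), and ζ is rigid. It is bijective exactly when YI = 0 and Y → V is an isomorphism. ∎

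## 3. Carrying out reductions by tilting

A *d-host of type ∞* is a d-RI algebra. For an integer ℓ ≥ 2, a *d-host of type ℓ* is an algebra H with gl.dim H ≤ d and

ν^ℓ P ≅ P[d(ℓ−1)] for every indecomposable projective P.

In that case DH ≅ ν_d^{1−ℓ}H, so H is d-RF. By the Künneth formula, the tensor product of a d-host and a d′-host of the same type is a (d+d′)-host of that type.

A module category is *(d,ℓ)-realizable* if it is equivalent to a Serre subcategory of mod H, where H is a d-host of type ℓ and all objects of the subcategory have injective dimension less than d over H. Serre subcategories of mod H have the form mod H/HeH. So if B is basic and mod B is (d,ℓ)-realizable, then B is an idempotent quotient of a d-host of type ℓ.

**Proposition 3.1.** *Every reduction of a (d,ℓ)-realizable category is (d,ℓ)-realizable.*

*Proof.* Let 𝒮 ⊆ mod H be as in the definition. It suffices to treat 𝒲 = 𝒮[ζ] for one rigid ζ. Let z: P_G → P_F be the corresponding map between projective objects of 𝒮, and put N = coker z.

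*Step 1: a silting complex.* Let 𝓔 consist of the Y ∈ 𝒮 for which ζ_Y is surjective. It is closed under quotients and extensions, and rigidity gives N ∈ 𝓔. For Y ∈ 𝒮 we have ker ζ_Y = Hom(N,Y), and Ext¹_H(N,Y) = Ext¹_𝒮(N,Y) embeds in coker ζ_Y. Hence Ext¹_H(N, Fac N) = 0. This means that N is a τ-rigid H-module.

By [AIR, Theorems 2.7 and 3.2], 𝒯 = Fac N is a torsion class, and there is a two-term silting complex M = (M⁻¹ → M⁰) of projective H-modules with Fac H⁰(M) = 𝒯. The torsion-free class is 𝓕 = {Y : Hom(N,Y) = 0}. We have

𝒯 ⊆ 𝓔 ⊆ 𝒮,  𝒲 = 𝓔 ∩ 𝓕.

In particular, H⁰(M) has injective dimension less than d.

Both M and νM have cohomology only in degrees −1 and 0. Since gl.dim H ≤ d, the only possible contribution to Hom(νM,M[j]) for j > d is Ext^d(H⁻¹(νM),H⁰(M)). This group is zero. Therefore

Hom(M, ν_d⁻¹M[j]) = 0 for j > 0.  (3.1)

The category 𝒟 = {X : Hom(M,X[j]) = 0 for all j > 0} consists of the iterated extensions of objects of add M[i], i ≥ 0 [AI, §2]. So (3.1) gives ν_d⁻¹𝒟 ⊆ 𝒟.

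*Step 2: M is tilting, and A = End(M) is a d-host of type ℓ.*

Suppose first that ℓ < ∞. The autoequivalence ν^ℓ[−d(ℓ−1)] fixes every projective module up to isomorphism. It therefore sends a summand X of M to a two-term presilting complex with the same terms. Such a complex is isomorphic to X [AIR, Theorem 5.5]. Thus ν^ℓX ≅ X[d(ℓ−1)], and νM ≅ ν_d^{1−ℓ}M lies in 𝒟. Serre duality now gives Hom(M,M[−j]) = 0 for j > 0.

Suppose next that ℓ = ∞. We claim that Hom(M,ν_d^{−i}M[j]) = 0 for i ≥ 0 and j ≠ 0. Step 1 gives this for j > 0. The object ν_d^{−i}M is the cone of a map of modules ν_d^{−i}M⁻¹ → ν_d^{−i}M⁰, which settles j ≤ −2. For j = −1 the group embeds in

Hom(H⁰(M), ν_d^{−i}M⁻¹) ≅ D Ext^d(ν_d^{−i−1}M⁻¹, H⁰(M)) = 0.

In both cases M is tilting, so A has finite global dimension. By (3.1), Ext^j_A(DA,A) = 0 for j > d, whence gl.dim A ≤ d. The remaining condition on a host was verified above.

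*Step 3: the subcategory 𝒲[1].* The derived equivalence identifies mod A with the heart ℋ consisting of the complexes E with H⁻¹(E) ∈ 𝓕, H⁰(E) ∈ 𝒯 and no other cohomology [BZ]. The subcategory 𝒲[1] of ℋ is closed under extensions.

A short exact sequence 0 → E → Y[1] → E′ → 0 in ℋ, with Y ∈ 𝒲, gives H⁰(E′) = 0 and an exact sequence

0 → H⁻¹(E) → Y → H⁻¹(E′) → H⁰(E) → 0.

Thus H⁻¹(E′) ∈ 𝓔 ∩ 𝓕 = 𝒲. Since 𝒲 is closed under kernels and cokernels, H⁻¹(E) ∈ 𝒲 and H⁰(E) ∈ 𝒲 ∩ 𝒯 = 0. So 𝒲[1] is a Serre subcategory of ℋ.

Finally, let E ∈ ℋ, Y ∈ 𝒲 and j ≥ d. Both Ext^j(H⁻¹(E),Y) and Ext^{j+1}(H⁰(E),Y) vanish, so Hom(E,Y[1+j]) = 0. Hence Y[1] has injective dimension less than d over A. ∎

## 4. Reductions of directed algebras

Let ℛ be the class of algebras whose module category is equivalent to a reduction of mod C for some directed algebra C. It is closed under Morita equivalence. Subalgebras in this section are unital.

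**Theorem 4.1.** *If B is basic and NK₁(B) = 0, then B ∈ ℛ.*

We first prove closure properties of ℛ.

**Lemma 4.2.**

(a) *A triangular matrix algebra with diagonal entries in ℛ is in ℛ.*

(b) *ℛ is closed under quotients.*

(c) *Let Λ ∈ ℛ be a subalgebra of Γ, and let ε,ε′ ∈ Λ be idempotents. Suppose that z ∈ εΛε′ satisfies*

εΛε′ = (εΛε)z + z(ε′Λε′).

*Suppose also that z′ ∈ ε′Γε satisfies zz′ = ε and z′z = ε′. Then the subalgebra generated by Λ and z′ is in ℛ.*

*Proof.* (a) Let the diagonal entries be B₁, B₂, and let N be the B₁–B₂-bimodule. Realize mod B_i as a reduction of mod C_i with C_i directed. The composite mod B_i → mod C_i → mod k is represented by a projective generator. Replacing B_i by its endomorphism algebra, we may assume that the embedding is restriction along a homomorphism C_i → B_i.

The triangular algebra with entries C₁, N, C₂ is directed. Its modules are triples (X, Y, X → Hom_{C₂}(N,Y)). By Lemma 2.1(c) we may first require X ∈ mod B₁, and then Y ∈ mod B₂. Since the restriction functors are full, the first step replaces C₁ by B₁ and the second replaces C₂ by B₂.

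(b) Combine (a) with Lemma 2.2.

(c) Multiplication by z is a rigid transformation ζ: Yε → Yε′. Let Λ′ be the generated subalgebra. Restriction mod Λ′ → (mod Λ)[ζ] is exact and fully faithful, because z′ acts by ζ⁻¹. For the same reason, its image is closed under subobjects and quotients taken in (mod Λ)[ζ]. It is also closed under finite sums. Such a subcategory of a module category is the module category of a quotient algebra. Now apply (b). ∎

**Lemma 4.3.** *Let e ∈ Γ be an idempotent and f = 1−e. Let S be a subalgebra of fΓf with fΓf = S + fΓeΓf. If eΓe and S are in ℛ, then so is Γ.*

*Proof.* Consider

$$
\Lambda=\begin{pmatrix}e\Gamma e&e\Gamma f&e\Gamma e\\0&S&f\Gamma e\\0&0&e\Gamma e\end{pmatrix}
\subseteq
\Gamma'=\begin{pmatrix}e\Gamma e&e\Gamma f&e\Gamma e\\f\Gamma e&f\Gamma f&f\Gamma e\\e\Gamma e&e\Gamma f&e\Gamma e\end{pmatrix}.
$$

Then Λ ∈ ℛ by Lemma 4.2(a). Let z and z′ have the single entry e in positions (1,3) and (3,1), respectively. Lemma 4.2(c) applies, and Λ and z′ generate Γ′. Finally, Γ′ is Morita equivalent to Γ. ∎

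Write E_{ij} for matrix units.

**Lemma 4.4.** *If a subalgebra C ⊆ M_m(B) is in ℛ and contains BE₁₁, then B ∈ ℛ.*

*Proof.* Put Γ = M_m(B), and let k^m ⊆ Γ be the diagonal matrices with scalar entries. Start with

$$
\begin{pmatrix}k^m&\Gamma\\0&C\end{pmatrix}\subseteq M_{2m}(B),
$$

which is in ℛ. For j = 1,…,m in turn, apply Lemma 4.2(c) to z = E_{j,m+1} and z′ = E_{m+1,j}. Its hypothesis holds because the current algebra contains BE_{m+1,m+1}.

The resulting algebra contains the whole upper left block Γ. So Lemma 4.2(c) applies to the identity matrix in the upper right block, with inverse in the lower left block. We obtain M_{2m}(B) ∈ ℛ. ∎

Call a subset X ⊆ M_p(B) *covered* if, after padding with zero rows and columns, it lies in a subalgebra of some M_m(B) that belongs to ℛ.

**Lemma 4.5.**

(a) *For matrices a, b over B of sizes p×q and q×p, if ba is covered then ab is covered.*

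(b) *If a subset X ⊆ B and an ideal I ⊆ B are covered, then so is the subalgebra they generate.*

*Proof.* Let C ⊆ M_m(B) and C′ ⊆ M_{m′}(B) be in ℛ. Let 𝔞 and 𝔟 be spaces of m×m′ and m′×m matrices with 𝔟C𝔞 ⊆ C′. Then

$$
\begin{pmatrix}C+C\mathfrak aC'\mathfrak bC&C\mathfrak aC'\\C'\mathfrak bC&C'\end{pmatrix}
$$

is a subalgebra of M_{m+m′}(B), and it is in ℛ by Lemma 4.3. Its upper left block contains C and 𝔞𝔟.

For (a), let C′ cover ba, and take C = k·1_p, 𝔞 = ka and 𝔟 = kb, padded with zeros. For (b), let C cover X and C′ cover I, and take 𝔞 = IE₁₁ and 𝔟 = kE₁₁. Then 𝔟C𝔞 ⊆ IE₁₁ ⊆ C′, because I is an ideal. ∎

Let ∼ be the equivalence relation on nilpotent endomorphisms of projective B-modules generated by ab ∼ ba, for a: P′ → P and b: P → P′. This is strong shift equivalence. The next lemma is known (see [BS]); we include a short proof.

**Lemma 4.6.** *If NK₁(B) = 0, then every nilpotent endomorphism of a projective module is equivalent to 0.*

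*Proof.* The classes form a commutative monoid under ⊕, in which every zero endomorphism represents the identity. Reversing the factorization

$$
\begin{pmatrix}x&c\\0&y\end{pmatrix}=\begin{pmatrix}1&0\\0&y\end{pmatrix}\begin{pmatrix}x&c\\0&1\end{pmatrix}
$$

replaces c by cy. Iterating replaces c by 0. So the class is additive on short exact sequences.

If x^r = 0, then (P,x) is a quotient of (P[t]/t^r, t), whose class is zero. The monoid is therefore a group. It is a quotient of Nil₀(B), the Grothendieck group of the pairs (P,x) modulo the pairs (P,0). Since Nil₀(B) ≅ NK₁(B) [W, III.3], it is trivial. ∎

*Proof of Theorem 4.1.* Write projective modules as summands of free modules. Lemmas 4.6 and 4.5(a) then show that each single element of rad B is covered.

Since B is basic and k is algebraically closed, there is a chain of ideals 0 = I₀ ⊂ ⋯ ⊂ I_r = rad B with one-dimensional factors. Induction using Lemma 4.5(b) shows that each I_j is covered. A complete set of orthogonal primitive idempotents is also covered, since its span is a directed algebra. One more application of Lemma 4.5(b) shows that B is covered. Lemma 4.4 finishes the proof. ∎

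## 5. Dimension two

Let Q be a finite quiver with positive integer weights on its arrows. Let R be a finite set of linear combinations of parallel paths. Suppose each r ∈ R has a unique heaviest path, with coefficient 1, called its *leading word*. A path is *normal* if it contains no leading word. Call (Q,R) *sparse* if:

- the leading words are distinct, and none is a subword of another;
- no nonempty proper suffix of a leading word is a prefix of a leading word;
- there are only finitely many normal paths.

Then kQ/(R) is spanned by the normal paths, so it is finite-dimensional.

**Lemma 5.1.** *If B satisfies (H), then B is obtained from kQ/(R), for a sparse pair (Q,R), by factoring out some vertices.*

*Proof.* We first construct a sparse pair on the vertices 1,…,n with a surjection kQ/(R) → B. If n = 1, then B = k.

In general, take such a pair (Q′,R′) for B/Be_nB, and lift its arrows to B. Add the vertex n, together with arrows x: i → n and y: n → i corresponding to bases of e_iBe_n and e_nBe_i, for i < n. Since e_nBe_n = k, the new path algebra surjects onto B.

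Each r ∈ R′ has the same image in B as some linear combination r° of paths xy. Impose the relations

r − r° (r ∈ R′),  ypx (p a normal path of Q′, possibly trivial).

They hold in B, because e_n(rad B)e_n = 0. Triple the old weights and give the new arrows weight 1. The leading words are then the old ones and the words ypx, and they do not overlap. A normal path visits n at most once, so the new pair is sparse.

Now choose finitely many elements g ∈ e_i kQ e_j generating the kernel of kQ/(R) → B. For each g add a new vertex, a path uv from i to j through that vertex, and the relation uv − g. Give u and v large weights. Normal paths cannot pass through the new vertices, so the pair remains sparse. Factoring out these vertices gives B. ∎

**Proposition 5.2.** *For a sparse pair (Q,R), the algebra kQ/(R) is an idempotent quotient of a 2-RI algebra.*

*Proof.* We construct a quiver with potential and show that its Ginzburg dg algebra has cohomology only in degree 0.

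*Construction.* Let K be the quiver on the vertex set Q₀ with the following arrows:

- loops z, w, b, b̄, c, c̄ at every vertex;
- arrows c_a: j → i and c̄_a: i → j for every arrow a: i → j of Q.

Let Δ be the set of arrows of K other than the loops z and w. It has an involution γ ↦ γ̄.

Form a quiver on Q₀ × ℤ/3 as follows. Each arrow i → j of K gives three arrows (i,s) → (j,s+1), called *K-letters* and denoted by the same symbol. In layer 0 put a copy of Q, and for each r ∈ R an arrow ρ_r in the direction opposite to r. Take the potential

$$
W=\sum_{\gamma\in\Delta} z\gamma\bar\gamma+\sum wwc+\sum_{a\in Q_1} a\,w\,c_a\,c+\sum_{r\in R}\rho_r r .
$$

The first two sums include all three starting layers, and the second runs over all vertices. The last two sums start in layer 0.

Call the ρ_r and the arrows from layer 2 to layer 0 *cut arrows*. Each term of W contains exactly one cut arrow. Let A be the path algebra of the other arrows, modulo the cyclic derivatives ∂_αW for α a cut arrow. A path in this algebra is a path of Q followed by at most two K-letters, so A is finite-dimensional. Factoring out layers 1 and 2 gives kQ/(R).

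Let Γ be the non-completed Ginzburg dg algebra of W. Its generators are the arrows α in degree 0, arrows α* in degree −1, and loops t_v in degree −2. Its differential is

dα* = ∂_αW,  dt_v = e_v (Σ_α (αα* − α*α)) e_v.

*The cohomology of Γ.* Order the K-letters by z > w > b > all others, breaking ties arbitrarily. Give all arrows outside Q weight 1. Compare words successively by:

1. their number of K-letters;
2. the lexicographic order of their subsequences of K-letters;
3. their weight;
4. a lexicographic order on all letters.

This is a well-order compatible with concatenation. The largest word L_α of ∂_αW is as follows.

| α | γ ∈ Δ | z | w | a ∈ Q₁ | ρ_r |
|---|---|---|---|---|---|
| L_α | zγ̄ | bb̄ | wc | wc_a c | leading word of r |

These words are distinct and none contains another. Their only overlaps are the words zbb̄, one starting at each vertex.

Assign a path to each monomial of Γ by the substitutions α* ↦ L_α and t_v ↦ zbb̄. The differential does not increase this path. The associated graded differential is

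d₀α* = L_α,  d₀t_v = zz* − (b̄)*b̄.

Fix a path p. The monomials assigned to p correspond to choices of disjoint occurrences in p of words L_α and zbb̄. Their span is a tensor product of complexes. There is a factor k → k² → k for each occurrence of zbb̄, and a factor k → k for each remaining occurrence of a word L_α. All these factors are exact. If there are no factors, the span is kp in degree 0.

So d₀ has cohomology only in degree 0. Induction on the largest path assigned to a cycle shows that H^j(Γ) = 0 for j ≠ 0.

*Conclusion.* Give Γ a second grading: cut arrows and the t_v have degree 1, other arrows have degree 0, and deg α* = 1 − deg α. The degree-zero part Ã is a dg path algebra with generators in cohomological degrees 0 and −1, and H⁰(Ã) = A. By the vanishing just proved, Ã is quasi-isomorphic to A. Its standard bimodule resolution shows that gl.dim A ≤ 2.

Moreover, Γ is the tensor algebra over Ã of its degree-one part. That part is the bimodule dual of the standard resolution, shifted by 2. In other words, Γ is the 3-Calabi–Yau completion of Ã [K, §§3.6, 4.1]. Its degree-i part therefore represents ν₂^{−i}A, which is thus a module. Hence A is 2-RI. ∎

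*Proof of Theorem B.* A heredity chain gives (H) for a basic quasi-hereditary algebra, and (H) passes to quotients. This proves (1) ⇒ (2). Lemma 5.1 and Proposition 5.2 give (2) ⇒ (3). The theorem of Dlab and Ringel gives (3) ⇒ (1). ∎

**Corollary 5.3.** *If C is directed, then mod C is (d,∞)-realizable for all d ≥ 3.*

*Proof.* By Theorem B, mod C is equivalent to a Serre subcategory of mod A for a 2-RI algebra A. Tensor A with d−2 copies of the Kronecker algebra, and tensor the subcategory with their simple injective modules. Its objects then have injective dimension at most 2. ∎

## 6. Representation-finite hosts

**Theorem 6.1.** *For every directed algebra C there is an integer ℓ such that mod C is (d,ℓ)-realizable for all d ≥ 4.*

A *star representation* with set of arms I is a family of linear maps U_i → U₀, i ∈ I. We first encode a path algebra by star representations. We then show how to single out a prescribed configuration of subspaces by reductions.

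**Lemma 6.2.** *Let C be basic and directed. For some finite set of arms, the category of star representations has a reduction equivalent to mod kQ, where Q is acyclic and C is a quotient of kQ. All arm maps of objects of this reduction are injective.*

*Proof.* Number the vertices of C by 1,…,r so that arrows increase the number. Take arms 1,…,r and one further arm b for each arrow of C. Let s(b) be the source of that arrow.

The map U₁⊕⋯⊕U_r → U₀ is rigid, since Nat(U_i,U₀) = k. After inverting it, we have the representations of a quiver with one arrow from each b to each of 1,…,r.

For each b in turn, invert

ζ_b: U_b → ⊕_{i ≤ s(b)} U_i.

This removes b and creates one free arrow i → j for each pair i ≤ s(b) < j. At every stage the arrows among 1,…,r increase the number. So each path from b to a vertex i ≤ s(b) begins with a component of ζ_b, and ζ_b is rigid. The final quiver Q contains the quiver of C. The injectivity statement is clear. ∎

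Call a star representation *elementary* if it has one of the following forms.

(i) It is k at the centre and on a set S of arms, with identity maps, and zero elsewhere. We denote it by E_S.

(ii) It is k² at the centre, and four arms are the lines spanned by (1,0), (0,1), (1,1), (1,c), with c ≠ 0,1. The other arms are zero.

For star representations E¹,…,E^s, let 𝒞(E¹,…,E^s) be the module category of tuples consisting of a star representation U, vector spaces V_j, and morphisms V_j⊗E^j → U.

Call U *pinned* if it is the first component of an object Ũ of some 𝒞(E¹,…,E^s) such that:

- the E^j are elementary, and those of form (ii) use disjoint sets of arms;
- End(Ũ) = k, and add Ũ is a reduction of 𝒞(E¹,…,E^s).

**Lemma 6.3.** *Every finite family of subspaces of k^r, r ≥ 1, occurs among the arms of a pinned representation with centre k^r.*

*Proof.* *A frame.* Let e₁,…,e_r be the standard basis, and put e₀ = Σe_i. The r+1 lines ke_i form a pinned representation, with s = 0. Indeed, after inverting U₁⊕⋯⊕U_r → U₀, it becomes the indecomposable projective at the remaining arm. So Lemma 2.1(b) applies.

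*Adding an arm.* Let U be pinned and let b be a new arm. Let F¹,…,F^m be further elementary representations, allowed to use b and respecting the disjointness condition. Suppose that, for each j, the space of morphisms to U from the restriction of F^j to the old star is a line kφ_j. We claim that U remains pinned after adding the arm

⊕_j F^j_b → U₀

induced by the φ_j.

Append the F^j to the list of elementary representations, with new vector spaces V′_j. By Lemma 2.1(c) we may reduce to the objects whose old part has the form V⊗Ũ. Such an object consists of vector spaces V, V′_j, U_b and maps

U_b → V⊗U₀,  ζ_j: V′_j → V,  V′_j⊗F^j_b → U_b.

The only condition is that the composite V′_j⊗F^j_b → V⊗U₀ is induced by ζ_j⊗φ_j.

The functor V′_j is represented by the object with V′_j = V = k, U_b = F^j_b and all other V′_i zero. Thus Nat(V′_j,V) = kζ_j, and ⊕ζ_j: ⊕V′_j → V^m is rigid. After inverting it, the functor V is represented by the object with V = k and U_b = ⊕F^j_b. This object is projective with endomorphism ring k. Lemma 2.1(b) proves the claim.

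*Three operations.* The claim lets us add each of the following as a new arm.

1. The span of linearly independent lines U_{a₁},…,U_{a_m}. Use F^j = E_{{a_j,b}}. This includes copying a line and adding a zero arm.
2. An intersection of existing arms a₁,…,a_m, if it is a line. Use the single representation E_{{a₁,…,a_m,b}}.
3. The line k(u+cv), for c ≠ 0,1, if ku, kv, k(u+v) are distinct existing lines. Copy these three lines to fresh arms, and use form (ii) on these copies and b.

*All subspaces.* For i ≠ j we obtain

k(e_i+e_j) = ⟨e_i,e_j⟩ ∩ ⟨e₀, e_h : 1 ≤ h ≤ r, h ≠ i,j⟩,

and then all lines k(e_i+ce_j). If x ∈ k^r has x_i = 1, then

kx = ⋂_{j≠i} ⟨e_i+x_je_j, e_h : 1 ≤ h ≤ r, h ≠ i,j⟩.

So we obtain every line, and by operation 1 every subspace. ∎

### The host

Let n = 2ℓ with ℓ ≥ 3 odd, and let f₁,…,f_n be pairwise non-proportional linear forms in x, y. Let Λ be the algebra whose modules are the diagrams

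$$
U_i\xrightarrow{\,u_i\,}U_{o_0}\rightrightarrows U_{o_1}\rightrightarrows\cdots\rightrightarrows U_{o_{n-3}}\qquad(1\le i\le n),
$$

where each pair of parallel maps is called x, y, subject to xy = yx and f_i(x,y)∘u_i = 0.

Put R = k[x,y]/(f₁⋯f_n). Buchweitz, Iyama and Yamaura [BIY, §2.1 and Theorem 2.1] proved that gl.dim Λ ≤ 2. They also proved that, up to passing to the opposite algebra, Dᵇ(mod Λ) is the stable category of graded Cohen–Macaulay R-modules. In that category the Serre functor is the degree shift (n−2), by Auslander–Reiten duality, and [2] ≅ (n), by matrix factorizations. Hence ν^ℓX ≅ X[2(ℓ−1)] for every object X. This property is preserved on passing to the opposite algebra. So Λ is a 2-host of type ℓ.

A path algebra of Dynkin type D_{ℓ+1} is a 1-host of type ℓ, because ℓ+1 is even and so τ^{−ℓ}X ≅ X[1] for all X.

We regard star representations with n arms as Λ-modules, with centre o₀.

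*Proof of Theorem 6.1.* We may assume that C is basic and nonzero. Embed mod kQ in star representations by Lemma 6.2, and let M be the image of the kQ-module DC. It is a family of subspaces. By Lemma 6.3 it extends, by additional arms, to a pinned representation M̂. Let E¹,…,E^s be the elementary representations used.

Choose n = 2ℓ, with ℓ ≥ 3 odd, larger than s and the number of arms. Choose the forms f_i so that each E^j of form (ii) is isomorphic to the configuration of the lines ker f_i ⊂ k² on its four arms. These quadruples of arms are disjoint, and each configuration is prescribed only up to GL₂(k). Since k is infinite, all the forms can be chosen pairwise non-proportional.

The algebra Λ⊗Λ is a 4-host of type ℓ. Let 𝒮 be its Serre subcategory supported on the following vertices:

- (v,j), where j is an arm and v is an arm, o₀ or o₁;
- (v,o₀), where v is an arm or o₀.

The simple Λ-modules at the arms are injective, the one at o₀ has injective dimension 1, and gl.dim Λ ≤ 2. So all objects of 𝒮 have injective dimension at most 2. Tensor with d−4 path algebras of type D_{ℓ+1}, and tensor 𝒮 with a simple injective module of each. This shows that 𝒮 is (d,ℓ)-realizable for all d ≥ 4. By Proposition 3.1, it remains to find mod C as a reduction of 𝒮.

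An object of 𝒮 consists of a star representation U, Λ-modules Z¹,…,Zⁿ supported on the arms, o₀ and o₁, and morphisms Z^j → U. Since U vanishes at o₁, such a morphism is just a morphism from the restriction of Z^j to the star. By Lemma 2.1(c), we may confine each Z^j to any reduction of its category.

Each E^j is the restriction of a module Ê^j that has endomorphism ring k and is injective in the Serre subcategory given by its support. In form (i), take E^j itself. In form (ii), put k at o₁ and let x, y be the coordinate functions on k². By Lemma 2.1(a) and (b), add Ê^j is a reduction.

Require Z^j ∈ add Ê^j for j ≤ s. Require Y = Zⁿ to lie in the embedded copy of mod kQ. Set the remaining Z^j and the unused arms of U to zero. What remains is an object of 𝒞(E¹,…,E^s) together with a morphism Y → U.

Forgetting Y has a fully faithful left adjoint, given by Y = 0. Since M̂ is pinned, Lemma 2.1(c) reduces us to the triples (Y, V, Y → V⊗M̂). As Y vanishes on the additional arms, these are the triples

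(Y, V, Y → V⊗DC),  Y ∈ mod kQ.

By Lemma 2.2, this category has a reduction equivalent to mod C. ∎

## 7. Proofs of Theorem A and Corollary C

Put J = rad B. We use three standard facts from [W, Chapter III].

- NK₁ vanishes for noetherian rings of finite global dimension (Bass–Heller–Swan).
- Units 1+ab and 1+ba have the same class in K₁.
- For a nilpotent ideal I of a ring S, the kernel of K₁(S) → K₁(S/I) consists of the classes of the units in 1+I.

Since NK₁(B/J) = 0, every element of NK₁(B) is the class of a unit u ∈ 1+J[t]. Replacing u by u·u(0)⁻¹, we may take u ∈ 1+tJ[t].

Let e₁,…,e_n be a complete set of orthogonal primitive idempotents. If x ∈ e_iJe_j[t] with i ≠ j, then

[1+x] = [1+e_i x] = [1+x e_i] = 0 in K₁(B[t]).  (7.1)

*Proof of Theorem A.* Each of (3) and (4) implies (1).

(1) ⇒ (2). Let A → B be surjective with gl.dim A < ∞. Then rad A surjects onto J, so the units in 1+tJ[t] lift to units in 1+t(rad A)[t]. Hence NK₁(B) is a quotient of NK₁(A) = 0.

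(2) ⇒ (3) and (4). By Theorem 4.1, mod B is equivalent to a reduction of mod C with C directed. Apply Corollary 5.3 or Theorem 6.1, respectively, and then Proposition 3.1.

(2) ⇒ (5). The trace with values in B/[B,B] is invariant under ∼. By Lemma 4.6 it vanishes on J.

(5) ⇒ (2) in characteristic zero. The Lie algebra 𝔤 = J[t] is nilpotent and 1+𝔤 = exp 𝔤. By the Malcev correspondence, the abelianization of this group is 𝔤/[𝔤,𝔤]. Thus x ↦ [exp x] is an additive map 𝔤 → K₁(B[t]) that vanishes on [J,J][t]. By (7.1) it also vanishes on e_iJe_j[t] for i ≠ j. Condition (5) says that

J = [J,J] + Σ_{i≠j} e_iJe_j.

So the map is zero, and NK₁(B) = 0. ∎

*Proof of Corollary C.* Part (1) is immediate from Theorem A.

For (2), let Q have no loops and let B be kQ modulo the paths of length 2. Every unit in 1+J[t] is a product of units as in (7.1), so NK₁(B) = 0. Hence B ≅ A/AeA with A d-RF, and the quiver of A/AeA is a full subquiver of that of A. Conversely, a basic algebra with a loop has the quotient k[x]/(x²). The determinant shows that the unit 1+tx gives a nonzero element of its NK₁, so Theorem A excludes it.

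For (3), every algebra is isomorphic to fΓf for an algebra Γ of finite global dimension and an idempotent f [Au]. If the given algebra is basic, we may take Γ basic. Apply (1) to Γ. ∎
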